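# An elementary proof of the Kerz–Strunk–Tamme theorem on Vorst's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kerz, Strunk and Tamme proved that an excellent $\mathbb F_p$-algebra $A$ whose residue fields have finite $p$-rank is regular if it is $K_{p\text{-}\dim(A)+1}$-regular. We give a short proof that uses only classical $K$-theory and a length count in $G_0$. For an isolated singularity, the proof needs the vanishing of only two $NK$-groups.

## 1. Introduction

All rings are commutative. A ring $A$ is *$K_n$-regular* if $K_n(A)\to K_n(A[t_1,\dots,t_m])$ is an isomorphism for all $m$. In particular, $NK_n(A)=\operatorname{coker}(K_n(A)\to K_n(A[t]))$ then vanishes.

The *$p$-rank* $r(L)$ of a field $L$ of characteristic $p$ is defined by $[L:L^p]=p^{r(L)}$. It equals $\dim_L\Omega_{L/\mathbb F_p}$ and is unchanged by finite field extensions. For an $\mathbb F_p$-algebra $A$, put
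$$p\text{-}\dim(A)=\sup_{\mathfrak p\in\operatorname{Spec}A}\big(r(k(\mathfrak p))+\operatorname{ht}\mathfrak p\big).$$

**Theorem A** (Kerz–Strunk–Tamme [KST, Theorem A]). *Let $A$ be an excellent noetherian $\mathbb F_p$-algebra such that $[k(\mathfrak p):k(\mathfrak p)^p]<\infty$ for all primes $\mathfrak p$. If $A$ is $K_{p\text{-}\dim(A)+1}$-regular, then $A$ is regular.*

### Previous work

Vorst [V] conjectured that a $K_{\dim A+1}$-regular algebra $A$ essentially of finite type over a field is regular, and proved this in dimension one. Cortiñas, Haesemeyer and Weibel [CHW] proved the conjecture in characteristic zero. The introduction of [SS] surveys recent refinements.

Geisser and Hesselholt [GH2] treated algebras of finite type over an infinite perfect field of characteristic $p$. They assumed strong resolution of singularities and used the Geisser–Levine theorem. Theorem A implies their result unconditionally.

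The proof in [KST] is the only proof of Theorem A that I know of. It shows that mod $p$ homotopy $K$-theory vanishes above the $p$-dimension. Using cdh descent and Zariski–Riemann spaces, this is reduced to the case of valuation rings. That case rests on:

- the Gabber–Ramero results on cotangent complexes of valuation rings;
- Gabber's Cartier isomorphism for valuation rings;
- Hesselholt's computation of $\mathrm{TR}$ by de Rham–Witt forms;
- the Clausen–Mathew–Morrow theorem on the cyclotomic trace.

Kelly and Morrow [KM] independently obtained a finer result on valuation rings by similar methods.

### What is new

We prove Theorem A without any of these tools, and without resolution of singularities, alterations or the Geisser–Levine theorem. We deduce it from the following local statement. Its hypothesis involves one polynomial variable and two degrees, whereas the argument of [KST] uses $K$-regularity in all degrees up to $e+1$.

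**Theorem B.** *Let $(A,\mathfrak m,k)$ be an excellent local $\mathbb F_p$-algebra with $r(k)<\infty$, and put $e=r(k)+\dim A$. Suppose that $A_{\mathfrak p}$ is regular for all primes $\mathfrak p\neq\mathfrak m$. If $NK_e(A)=NK_{e+1}(A)=0$, then $A$ is regular.*

We keep the outer strategy of [GH2] and [KST]: if $A$ is singular, the Dennis trace shows that some symbol $\{1-x,u_1,\dots,u_e\}$ with $x\in\mathfrak m$ is not divisible by $p$.

The new step is a direct proof that this symbol is divisible by $p$ when the two $NK$-groups vanish. The family
$$\{1-xt^q,u_1,\dots,u_e\}$$
joins it to zero. This family has a pole along $1-xt^q=0$, which lies in the regular locus. If $q$ is a large power of $p$, a length count shows that the residue along the pole is divisible by $p$. So modulo $p$ the pole can be removed, and homotopy invariance applies.

## 2. The classical facts used

Write $G_*(S)$ for the $K$-theory of finitely generated modules over a noetherian ring $S$. It is a module over the graded-commutative ring $K_*(S)$. For units $a_i$ of $S$, the symbol $\{a_1,\dots,a_n\}\in K_n(S)$ is the product of their classes in $K_1(S)$. The empty symbol is $1\in K_0(S)$.

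**(F1) Transfer** ([Q, §4], [W, §V.3]). Let $S'$ be a finite free $S$-algebra. Restriction of scalars defines maps $N\colon K_*(S')\to K_*(S)$ and $N\colon G_*(S')\to G_*(S)$. They are transitive and $K_*(S)$-linear (the projection formula), and
$$N(\alpha\cdot[S'])=N(\alpha)\cdot[S]\qquad\text{for }\alpha\in K_*(S').$$
For a unit $v$ of $S'$, the element $N\{v\}$ is the class of the matrix of multiplication by $v$.

**(F2) Localization.** Let $S$ be noetherian of finite dimension. Let $g\in S$ be a nonzerodivisor such that $S_{\mathfrak q}$ is regular for every prime $\mathfrak q$ containing $g$. For $n\ge0$ there is an exact sequence
$$K_{n+1}(S)\to K_{n+1}(S[1/g])\xrightarrow{\ \partial\ }G_n(S/g)\to K_n(S)\to K_n(S[1/g]),$$
and $\partial(\{g\}\cdot\eta)=\pm\,\eta\cdot[S/g]$ for $\eta\in K_n(S)$.

This is Quillen's localization theorem for projective modules ([G], [W, Theorem V.7.1]). In general, the middle term is $K_n$ of the category of finitely generated $g$-power torsion modules of finite projective dimension. Under our hypothesis every finitely generated $g$-power torsion module has projective dimension at most $\dim S$, so dévissage [Q, §5] identifies that term with $G_n(S/g)$. The formula holds because $\partial$ is $K_*(S)$-linear up to sign and $\partial\{g\}=\pm[S/g]$; see [W, §V.6].

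**(F3) Dennis trace** ([GH1, Corollary 6.4.1]; see also [GH2, §2]). The Dennis trace $K_*(S)\to HH_*(S)$ is a homomorphism of graded rings, where Hochschild homology has the shuffle product. It sends $\{a\}$ to the class of $a^{-1}\otimes a$. Hence it sends $\{a_1,\dots,a_n\}$ to the class of
$$\sum_{\sigma\in\Sigma_n}\operatorname{sgn}(\sigma)\,(a_1\cdots a_n)^{-1}\otimes a_{\sigma(1)}\otimes\dots\otimes a_{\sigma(n)}.$$

**(F4) Vorst's permanence results** ([V, Corollaries 1.9 and 2.1]; see also [W, §V.8]). For $n\geq 1$, a $K_n$-regular ring is $K_{n-1}$-regular. If $S$ is reduced and $NK_n(S)=0$ for some $n\ge0$, then $NK_n(S_{\mathfrak p})=0$ for every prime $\mathfrak p$.

We use (F4) only to pass from Theorem B to global statements.

## 3. Symbols that are divisible by $p$

**Lemma 1.** *Let $m\ge1$ and $e\ge0$ be integers, and put $q=p^m$. Let $R$ be a noetherian $\mathbb F_p$-algebra of dimension less than $m$, all of whose residue fields have $p$-rank at most $e$. For $u_0,\dots,u_e\in R$, put*
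$$B=R[v_0,\dots,v_e]/(v_0^q-u_0,\dots,v_e^q-u_e).$$
*Then $[B]\in p\,G_0(B)$.*

*Proof.* Let $B_j$ be the ring defined in the same way with $p^j$ in place of $q$. Then $B_0=R$ and $B_m=B$. The ring $B_{j+1}$ is obtained from $B_j$ by formally adjoining $p$-th roots of $e+1$ elements, so it is free of rank $p^{e+1}$ over $B_j$. We prove by induction on $j$:

> Modulo $p\,G_0(B_j)$, the class $[B_j]$ is a sum of classes $[B_j/\mathfrak p]$ with $\mathfrak p$ prime and $\dim B_j/\mathfrak p<m-j$.

For $j=m$ the sum must be empty, which proves the lemma. For $j=0$, take a prime filtration of $R$.

For the inductive step, apply the flat base change map $G_0(B_j)\to G_0(B_{j+1})$. It sends $[B_j]$ to $[B_{j+1}]$, and it sends $[B_j/\mathfrak p]$ to the class of $M=B_{j+1}/\mathfrak pB_{j+1}$. So it suffices to write $[M]$, modulo $p$, as a sum of classes $[B_{j+1}/\mathfrak q]$ with $\mathfrak q$ prime and $\dim B_{j+1}/\mathfrak q<\dim B_j/\mathfrak p$.

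The field $L=k(\mathfrak p)$ is finite over a residue field of $R$, so $r(L)\le e$. The fibre $C=B_{j+1}\otimes_{B_j}L$ has dimension $p^{e+1}$ as an $L$-vector space, and the $p$-th power of each of its elements lies in $L$. Hence $C$ is artinian local, and its residue field $L'$ embeds over $L$ in $L^{1/p}$. Thus $[L':L]$ divides $p^e$, and
$$\ell:=\operatorname{length}(C)=p^{e+1}/[L':L]$$
is divisible by $p$.

Take a prime filtration of the $B_{j+1}$-module $M$. Each factor $B_{j+1}/\mathfrak q$ has $\mathfrak q\cap B_j\supseteq\mathfrak p$. Localizing at $\mathfrak p$ shows that equality holds for exactly $\ell$ factors. These all have the same $\mathfrak q$, because $C$ is local, so together they contribute a multiple of $p$. Each remaining factor satisfies
$$\dim B_{j+1}/\mathfrak q=\dim B_j/(\mathfrak q\cap B_j)<\dim B_j/\mathfrak p .$$
This completes the induction. ∎

**Proposition 2.** *Let $(A,\mathfrak m)$ be a noetherian local $\mathbb F_p$-algebra, let $x\in\mathfrak m$, and let $e\ge0$. Suppose that $A[1/x]$ is regular (possibly zero) and that its residue fields have $p$-rank at most $e$. If $NK_e(A)=NK_{e+1}(A)=0$, then*
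$$\{1-x,u_1,\dots,u_e\}\in p\,K_{e+1}(A)\qquad\text{for all }u_1,\dots,u_e\in A^\times .$$

*Proof.* Put $R=A[1/x]$, choose $m>\dim A$, and set
$$q=p^m,\qquad g=1-xt^q\in A[t],\qquad D=A[t]/(g)=R[t]/(t^q-x^{-1}).$$
The polynomial $g$ is a nonzerodivisor, since its constant term is $1$. A prime of $A[t]$ containing $g$ does not contain $x$, so the local ring at that prime is a local ring of the regular ring $R[t]$. Thus (F2) gives an exact sequence
$$K_{e+1}(A[t])\to K_{e+1}(A[t,1/g])\xrightarrow{\ \partial\ }G_e(D)\to K_e(A[t])\to K_e(A[t,1/g]).\tag{1}$$
Consider the class
$$\xi=\{g,u_1,\dots,u_e\}\in K_{e+1}(A[t,1/g]).$$

*Step 1: $\partial\xi$ is divisible by $p$.* Let
$$B=D[v_1,\dots,v_e]/(v_1^q-u_1,\dots,v_e^q-u_e).$$
This is the ring of Lemma 1, with $u_0=x^{-1}$ and $v_0=t$. So $[B]\in p\,G_0(B)$.

Consider any extension $S\subset S[v]/(v^q-u)$ of $\mathbb F_p$-algebras with $u\in S^\times$. In the basis $1,v,\dots,v^{q-1}$, multiplication by $v$ is the product of $\operatorname{diag}(u,1,\dots,1)$ and the permutation matrix of a $q$-cycle. Hence
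$$N\{v\}=\{(-1)^{q-1}u\}=\{u\}.$$
Adjoining the $v_i$ one at a time and using the projection formula, we get
$$N_{B/D}\{v_1,\dots,v_e\}=\{u_1,\dots,u_e\}\quad\text{in }K_e(D).$$
Therefore, by (F2) and (F1),
$$\pm\,\partial\xi=\{u_1,\dots,u_e\}\cdot[D]=N_{B/D}\big(\{v_1,\dots,v_e\}\cdot[B]\big)\in p\,G_e(D).$$

*Step 2: $\xi$ is constant modulo $p$.* Both $g(0)=1$ and $g(1)=1-x$ are units of $A$. So evaluation at $t=0$ and at $t=1$ gives two $A$-algebra maps $A[t,1/g]\to A$.

Since $NK_e(A)=0$, evaluation at $0$ is an isomorphism $K_e(A[t])\to K_e(A)$. It factors through the last map of (1), so that map is injective. Hence $\partial$ is surjective.

By Step 1, there is therefore a class $\gamma\in K_{e+1}(A[t,1/g])$ with $\partial(\xi-p\gamma)=0$. By (1), the class $\xi-p\gamma$ comes from $K_{e+1}(A[t])$. Since $NK_{e+1}(A)=0$, it comes from $K_{e+1}(A)$, so its values at $t=0$ and $t=1$ agree. As $\xi(0)=\{1,u_1,\dots,u_e\}=0$, we conclude that
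$$\{1-x,u_1,\dots,u_e\}=\xi(1)=p\,\big(\gamma(1)-\gamma(0)\big).\qquad∎$$

## 4. Symbols that are not divisible by $p$

The next lemma is a variant of [GH2, Theorem 2.1] and [KST, Lemma 4.1]. We pair the Dennis trace with a cup product of derivations, so no Hochschild homology group has to be computed. All differentials are taken over $\mathbb F_p$.

**Lemma 3.** *Let $A$ be a local $\mathbb F_p$-algebra with residue field $k$. Let $a_1,\dots,a_n$ be units whose differentials are linearly independent in $\Omega_A\otimes_Ak$. Then $\{a_1,\dots,a_n\}\notin p\,K_n(A)$.*

*Proof.* Write $\bar b$ for the image of $b\in A$ in $k$. By hypothesis there are derivations $\delta_1,\dots,\delta_n\colon A\to k$ such that $(\delta_i(a_j))$ is the identity matrix. Define $\varphi\colon A^{\otimes(n+1)}\to k$ by
$$\varphi(b_0\otimes\dots\otimes b_n)=\bar b_0\,\delta_1(b_1)\cdots\delta_n(b_n).$$

We check that $\varphi$ kills Hochschild boundaries. Given $b_0\otimes\dots\otimes b_{n+1}$, put
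$$T_j=\bar b_0\,\bar b_j\prod_{1\le i<j}\delta_i(b_i)\prod_{j\le i\le n}\delta_i(b_{i+1})\qquad(1\le j\le n+1).$$
By the Leibniz rule, the values of $\varphi$ on the $n+2$ faces of this tensor are, in order,
$$T_1,\quad T_1+T_2,\quad\dots,\quad T_n+T_{n+1},\quad T_{n+1}.$$
Their alternating sum is zero.

Composing $\varphi$ with the Dennis trace therefore gives a homomorphism $K_n(A)\to k$. It kills $p\,K_n(A)$, because $k$ has characteristic $p$. By (F3), it sends $\{a_1,\dots,a_n\}$ to
$$(\bar a_1\cdots\bar a_n)^{-1}\det(\delta_i(a_j))\ne0.\qquad∎$$

## 5. Proofs of the theorems

Excellence is used only for the following bound, which goes back to Kunz [K]. We include the proof.

**Lemma 4.** *Let $A$ be an excellent local $\mathbb F_p$-algebra whose residue field $k$ has finite $p$-rank. Then $r(k(\mathfrak p))\le r(k)+\dim A$ for every prime $\mathfrak p$.*

*Proof.* Put $F=k(\mathfrak p)$. Let $\mathfrak P\subset\widehat A$ correspond to a minimal prime of the formal fibre $\widehat A\otimes_AF$, and put $E=k(\mathfrak P)$. The formal fibre is geometrically reduced, so $E/F$ is separable. Thus $E$ and $F^{1/p}$ are linearly disjoint over $F$, which gives $r(F)\le r(E)$.

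By Cohen's structure theorem [M, §§28–29], the domain $\widehat A/\mathfrak P$ is finite over a subring $k[[X_1,\dots,X_c]]$ with $c\le\dim A$. This power series ring is free of rank $p^{r(k)+c}$ over its subring of $p$-th powers. Hence $r(E)=r(k)+c$. ∎

**Proof of Theorem B.** Put $d=\dim A$ and $s=r(k)$, so that $e=d+s$. Suppose that $A$ is not regular. Then there are elements $x_0,\dots,x_d\in\mathfrak m$ that are linearly independent in $\mathfrak m/\mathfrak m^2$. Choose $y_1,\dots,y_s\in A^\times$ such that the $d\bar y_i$ form a basis of $\Omega_k$.

Since $k$ is separable over $\mathbb F_p$, the sequence
$$0\to\mathfrak m/\mathfrak m^2\to\Omega_A\otimes_Ak\to\Omega_k\to0$$
is exact [M, Theorems 25.2 and 26.9]. So the $e+1$ units
$$1-x_0,\ \dots,\ 1-x_d,\ y_1,\ \dots,\ y_s$$
have linearly independent differentials in $\Omega_A\otimes_Ak$. By Lemma 3, their symbol does not lie in $p\,K_{e+1}(A)$.

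On the other hand, $A[1/x_0]$ is regular by hypothesis, and its residue fields have $p$-rank at most $e$ by Lemma 4. By Proposition 2, the same symbol lies in $p\,K_{e+1}(A)$. This is a contradiction. ∎

**Proof of Theorem A.** By (F4), $NK_n(A)=0$ for all integers $n$ with $0\le n\le p\text{-}\dim(A)+1$. In particular $NK_1(A)=0$. So $A$ is reduced, since a nonzero nilpotent $a$ would give a nonconstant unit $1+at$ of $A[t]$.

Suppose that $A$ is not regular. Choose a prime $\mathfrak p$ of smallest height such that $A_{\mathfrak p}$ is not regular. Then $A_{\mathfrak p}$ is excellent and is regular away from its maximal ideal. The number
$$e=r(k(\mathfrak p))+\operatorname{ht}\mathfrak p$$
is finite and at most $p\text{-}\dim(A)$. By (F4), $NK_e(A_{\mathfrak p})=NK_{e+1}(A_{\mathfrak p})=0$. Theorem B now shows that $A_{\mathfrak p}$ is regular, a contradiction. ∎

For varieties over a perfect field, the same argument gives Vorst's conjecture under a weaker hypothesis.

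**Corollary C.** *Let $A$ be a $d$-dimensional domain of finite type over a perfect field of characteristic $p$. If $NK_d(A)=NK_{d+1}(A)=0$, then $A$ is regular.*

*Proof.* For every prime $\mathfrak p$, the $p$-rank of $k(\mathfrak p)$ equals its transcendence degree over the ground field, which is $d-\operatorname{ht}\mathfrak p$. So the second paragraph of the preceding proof applies with $e=d$. ∎
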